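\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\f}{\mathsf f}
\newcommand{\g}{\mathsf g}
\newcommand{\rr}{\mathsf r}
\newcommand{\U}{\mathsf U}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title{Spin Hall-Littlewood fields along stepped surfaces}
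\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Yang-Baxter field of Bufetov and Petrov is a random array of signatures with two properties: its distributions along down-right paths are spin Hall-Littlewood processes, and its first $h$ columns evolve autonomously for every $h$. We view the column lengths as a random function on $\Z_{\ge0}^3$ and find its joint distribution along every stepped surface. The formula holds for every local field with the two properties, including the Hall-Littlewood RSK field. It implies that each single column length evolves as a Doob transform of the stochastic six vertex model. We also show that stepped surfaces are optimal. On every finite set not contained in one, the distribution depends on the field, and for $0<t<1$ no choice of the field keeps the symmetry in the spectral parameters on all such sets.
\end{abstract}

\maketitle
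\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Many particle systems in the Kardar-Parisi-Zhang class are solved by embedding them into a random field of Young diagrams indexed by the quadrant. Bufetov and Petrov \cite{BP19} built such a field $\{\bl^{(x,y)}\}$ for the spin Hall-Littlewood functions of \cite{Bor17} by turning the Yang-Baxter equation into a random local move. Their main results \cite[Theorem 6.3, Proposition 6.2]{BP19} are two properties of this field:
\begin{enumerate}
\item[(P)] along each down-right path it is a spin Hall-Littlewood process;
\item[(M)] for each $h$, its first $h$ columns evolve in a Markovian way.
\end{enumerate}
Property (P) says nothing about two diagrams one of which lies strictly north-east of the other. We extend it to a class of observables containing such time-like pairs, and prove that this class cannot be enlarged.

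Let $H(x,y,h)$ be the length of the $h$-th column of $\bl^{(x,y)}$. Call a field \emph{admissible} if it is generated by any local growth rule and satisfies (P) and (M). Our results are as follows.
\begin{itemize}
\item For every admissible field, the joint distribution of $H$ along an arbitrary stepped surface in $\Z_{\ge0}^3$ is an explicit product of vertex weights (Theorem \ref{thm:main}). Property (P) is the case of a cylinder.
\item For each fixed $h$, the whole two-dimensional array $H(\cdot,\cdot,h)$ is a Doob transform of the stochastic six vertex model (Corollary \ref{cor:layer}).
\item On a finite subset of $\Z_{\ge1}^3$, the distribution of $H$ is the same for all admissible fields if and only if the set lies on a stepped surface (Theorem \ref{thm:sharp}).
\item Distributions along stepped surfaces are symmetric in the spectral parameters (Corollary \ref{cor:sym}). For $0<t<1$, no admissible growth rule has this symmetry on arbitrary sets (Theorem \ref{thm:nosym}).
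\end{itemize}

\subsection{Random fields of Young diagrams}

Fields with property (P) are far from unique. They can be obtained by the method of Diaconis and Fill \cite{DF90}, \cite{BF14}, from randomized RSK correspondences \cite{BM18}, or from bijectivisations of the Yang-Baxter equation. The last construction was extended to fused weights in \cite{BMP21}, \cite{MP22} and to the half-space in \cite{CD21}; see \cite{Pet26} for a survey. Related matchings between vertex models and line ensembles are proved in \cite{BBW16}, \cite{AB24}, and a class of continuous time dynamics is classified in \cite{BoP16}. To our knowledge, the product formulas for joint distributions of columns in these works all concern down-right paths.

\subsection{Stepped surfaces}

A stepped surface is the visible boundary of a plane partition. A finite set of sites lies on such a surface exactly when none of its sites exceeds another in all three coordinates. So we may observe any collection of column lengths in which the column number does not increase when the point $(x,y)$ moves strictly north-east.

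For the field of \cite{BP19} each Yang-Baxter move adds one cube to the surface, and our formula follows from the same local reversibility that proves (P) there. The underlying picture is Baxter's $Z$-invariant lattice \cite{Bax78}; random moves on related lattices are used in \cite{DKKMO20}, \cite{NP23}. For a general admissible field there is no Yang-Baxter equation in the definition, and the main step is to show that (P) and (M) force one (Theorem \ref{thm:rigid}). The reason is that the update of the first $h$ columns cannot see the remaining columns, yet must be correct for all their values.

In particular, our formulas apply to the Hall-Littlewood RSK field. For the classical RSK, the similarity between different layers is familiar from the multilayer polynuclear growth model \cite{PS02}, \cite{Joh03}. We do not treat fused or colored fields.

\subsection{Beyond stepped surfaces}

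Since the distribution on other sets depends on the field, one may look for a distinguished field which stays integrable on all sets. The natural requirement is that its row-to-row transition operators commute. For $t=s=0$ the classical RSK has this property, because these operators are multiplications by commuting elements of the plactic algebra. Matveev \cite{Mat23} recalls this structure and studies its $t$-deformation on the first column. Theorem \ref{thm:nosym} shows that for $0<t<1$ commutativity fails on the first two columns, whichever admissible rule is used. In particular, it cannot serve as the algebraic criterion for choosing a bijectivisation sought in \cite[Section 3.6]{BP19}. We leave the case $t=0$, $s<0$ of this question open.

\subsection{Outline}

Section \ref{sec:weights} restates the vertex weights and the Yang-Baxter equation in terms of column lengths. Section \ref{sec:fields} defines admissible fields and derives the Yang-Baxter equation for their growth rules. Section \ref{sec:surfaces} contains the main theorem and its corollaries. Section \ref{sec:beyond} proves the two optimality results.

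\section{Face weights and Yang-Baxter equation}\label{sec:weights}

Here we rewrite the higher spin six vertex model in the form used below. Throughout the paper $0\le t<1$, $-1<s\le0$, and the spectral parameters satisfy $0<u_y<v_x$ for all $x,y\ge1$. We set $t^0=1$.

\subsection{Face weights}

All signatures $\lambda=(\lambda_1\ge\dots\ge\lambda_N\ge0)$ are nonnegative. We encode them by the column lengths $\lambda'_h=\#\{i:\lambda_i\ge h\}$, $h\ge0$, so that $\lambda'_0=N$.

Let $0<u<v$. The weights $\f_u(m;\epsilon,\epsilon')$ and $\g_v(m;\epsilon,\epsilon')$ vanish unless $\epsilon,\epsilon'\in\{0,1\}$, $m\ge0$ and $m+\epsilon-\epsilon'\ge0$. Otherwise they are positive and are given by
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
(\epsilon,\epsilon')&(0,0)&(1,1)&(1,0)&(0,1)\\\hline
(1-su)\,\f_u&1-st^mu&u-st^m&1-t^{m+1}&(1-s^2t^{m-1})u\\
(v-s)\,\g_v&v-st^m&1-st^mv&(1-s^2t^m)v&1-t^m
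\end{array}
\]
Write $\f_u(\lambda/\kappa)_h=\f_u(\kappa'_h-\kappa'_{h+1};\lambda'_h-\kappa'_h,\lambda'_{h+1}-\kappa'_{h+1})$, and similarly for $\g_v$. The one-variable spin Hall-Littlewood functions \cite[Section 4.2]{BP19} are
\[
F_{\lambda/\kappa}(u)=\prod_{h\ge0}\f_u(\lambda/\kappa)_h\quad(\lambda'_0=\kappa'_0+1),\qquad
G^c_{\lambda/\kappa}(v^{-1})=\prod_{h\ge0}\g_v(\lambda/\kappa)_h\quad(\lambda'_0=\kappa'_0).
\]
Set
\[
\rho=\frac{v-u}{v-tu},\qquad
\gamma=\f_u(0;1,1)\g_v(0;1,1)=\frac{(u-s)(1-sv)}{(1-su)(v-s)},\qquad
1-\gamma=\frac{(v-u)(1-s^2)}{(1-su)(v-s)}.
\]
Both $\rho$ and $\gamma$ lie in $(0,1)$. The cross weight $\rr(k,l,m,n)$ vanishes except in the following cases:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c}
(l-k,m-k,n-k)&(0,0,0)&(0,0,1)&(1,1,1)&(1,1,2)&(1,0,1)&(0,1,1)\\\hline
\rr&\rho&1-t\rho&1-\rho&t\rho&1&1
\end{array}
\]

\subsection{Yang-Baxter equation}

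The \emph{cell} $(x,y)$ is the unit square with north-east corner $(x,y)$. It carries the parameters $u=u_y$, $v=v_x$. We always denote by $\kappa,\lambda,\mu,\nu$ the signatures at its south-west, south-east, north-west and north-east corners, respectively, and abbreviate
\[
A_h=\f_u(\mu/\kappa)_h\,\g_v(\lambda/\kappa)_h,\qquad
B_h=\f_u(\nu/\lambda)_h\,\g_v(\nu/\mu)_h,\qquad
R_h=\rr(\kappa'_h,\lambda'_h,\mu'_h,\nu'_h).
\]

\begin{proposition}[{\cite[Proposition 2.5]{Bor17}, \cite[Appendix B]{BP19}}]\label{prop:YB}
For all nonnegative integers $\lambda'_h,\mu'_h,\nu'_h,\kappa'_{h+1},\lambda'_{h+1},\mu'_{h+1}$,
\begin{equation}\label{eq:YB}
\sum_{\kappa'_h}R_hA_h=\sum_{\nu'_{h+1}}B_hR_{h+1}.
\end{equation}
\end{proposition}

The dictionary with \cite{BP19} is as follows. Column $h$ carries $\lambda'_h-\lambda'_{h+1}$ arrows at the bottom and $\mu'_h-\mu'_{h+1}$ at the top. To the left of column $j$, the $u$-line carries $\mu'_j-\kappa'_j$ or $\nu'_j-\lambda'_j$ arrows, and the $v$-line carries $1-\lambda'_j+\kappa'_j$ or $1-\nu'_j+\mu'_j$ arrows. Then $\f_u$ and $\frac{v-s}{1-sv}\g_v$ are the vertex weights, $\rr$ is the cross weight $[\,\cdot\,]_{v,u}$, and \eqref{eq:YB} consists of the identities (YB1.1)--(YB4.4) there with $u$ and $v$ swapped.

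For signatures $\lambda,\mu$ and $k\ge0$ define
\[
T_h(k)=\sum_{\kappa'_{h+1},\kappa'_{h+2},\dots}\ \prod_{j\ge h}A_j\qquad\text{with }\kappa'_h=k.
\]
Here and below, sums of this kind run over nonnegative sequences which are eventually zero.

\begin{lemma}\label{lem:tail}
For any signatures $\lambda,\mu$ and any value of $\nu'_h$,
\[
\rho\sum_{\nu'_{h+1},\nu'_{h+2},\dots}\ \prod_{j\ge h}B_j=\sum_{k\ge0}\rr(k,\lambda'_h,\mu'_h,\nu'_h)\,T_h(k).
\]
\end{lemma}

\begin{proof}
Take $L>h$ larger than all parts of $\lambda$ and $\mu$. On the right, $\kappa'_L=0$ and $A_j=1$ for $j\ge L$. Applying \eqref{eq:YB} to the columns $h,\dots,L-1$ turns the right-hand side into
\[
\sum_{\nu'_{h+1},\dots,\nu'_L}B_h\cdots B_{L-1}R_L.
\]
It remains to check that $R_L=\rho\sum_{\nu'_{L+1},\dots}\prod_{j\ge L}B_j$. For $\nu'_L=0$ both sides equal $\rho$. For $\nu'_L=1$ the sum is geometric, and
\[
\rho\,\frac{\f_u(0;1,0)\g_v(0;1,0)}{1-\gamma}=\rho\,\frac{(1-t)v}{v-u}=1-t\rho=R_L.
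\]
For other values both sides vanish.
\end{proof}

\section{Random fields with Markov projections}\label{sec:fields}

In this section we define admissible fields and show that each of them comes from the Yang-Baxter equation for several columns at once.

\subsection{Admissible fields}

A triple $(\kappa,\lambda,\mu)$ is \emph{compatible} at the cell $(x,y)$ if the lengths of these signatures are $y-1$, $y-1$, $y$, if $\mu'_1\le x-1$, and if $\prod_hA_h>0$. A \emph{growth rule} $\U_{x,y}(\kappa\to\nu\mid\lambda,\mu)$ assigns to each compatible triple a probability distribution on signatures $\nu$ of length $y$ with $\prod_hB_h>0$.

Growth rules at all cells generate a \emph{local field} $\{\bl^{(x,y)}\}_{x,y\ge0}$. Its boundary values are $\bl^{(x,0)}=\varnothing$ and $\bl^{(0,y)}=(0^y)$. Given all $\bl^{(i,j)}$ with $i<x$ or $j<y$, the signature $\bl^{(x,y)}$ is sampled from $\U_{x,y}$. Set
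\[
H(x,y,h)=(\bl^{(x,y)})'_h .
\]
This function weakly increases in $x$ and $y$ and weakly decreases in $h$. It satisfies
\begin{equation}\label{eq:range}
H(x,y,0)=y,\qquad 0\le H(x,y,h)\le\min(x,y)\quad(h\ge1).
\end{equation}
We call $H(\cdot,\cdot,h)$ the $h$-th \emph{layer}. Let $c_y=(1-t^y)/(1-su_y)$, and let $\rho_{x,y}$ be the value of $\rho$ at the cell $(x,y)$.

\begin{definition}\label{def:adm}
A local field is \emph{admissible} if it has the following two properties.
\begin{enumerate}
\item[(P)] Let $\cP$ be a down-right path with unit steps from $(0,Y)$ to $(X,0)$, and let $D$ be the set of cells below it. The signatures along $\cP$ form the spin Hall-Littlewood process, that is, they have probability
\[
\prod_{y=1}^Yc_y^{-1}\prod_{(x,y)\in D}\rho_{x,y}\ \prod F_{\lambda^{(x,y)}/\lambda^{(x,y-1)}}(u_y)\ \prod G^c_{\lambda^{(x,y)}/\lambda^{(x-1,y)}}(v_x^{-1}).
\]
The last two products run over the vertical and the horizontal steps of $\cP$.
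\item[(M)] For each cell and each $h\ge1$, the distribution $\U^{[h]}_{x,y}$ of $(\nu'_1,\dots,\nu'_h)$ under $\U_{x,y}$ depends only on $\kappa'_j,\lambda'_j,\mu'_j$ with $j\le h$.
\end{enumerate}
\end{definition}

For $s=0$, the Hall-Littlewood RSK field, with its random input averaged out and its diagrams padded by zeros, is admissible. Both properties are proved in \cite{BM18}. For $t=0$ this field comes from the classical RSK.

\subsection{Yang-Baxter fields}

A \emph{bijectivisation} of \eqref{eq:YB} is a nonnegative matrix $J(\kappa'_h,\nu'_{h+1})$ with row sums $R_hA_h$ and column sums $B_hR_{h+1}$. Choose one for each cell, each $h\ge0$, and each value of the six fixed variables. Starting from $\nu'_0=y$, sample $\nu'_1,\nu'_2,\dots$ in turn, taking $\nu'_{h+1}$ with probability $J/(R_hA_h)$.

For $h$ larger than all parts of $\lambda$ and $\mu$, the value $\nu'_h=1$ persists with probability $\gamma<1$, and the value $0$ persists forever. So this procedure defines a growth rule, and we call the result a \emph{Yang-Baxter field}. The field of \cite{BP19} corresponds to one particular choice of the matrices $J$.

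Property (M) holds by construction. Summing over $\kappa'_0,\kappa'_1,\dots,\kappa'_{h-1}$ in this order, and using $R_0=1$ and the column sums of $J$, we get
\begin{equation}\label{eq:Y}
\sum_{\kappa'_1,\dots,\kappa'_{h-1}}A_0\cdots A_{h-1}\,\U^{[h]}_{x,y}=B_0\cdots B_{h-1}R_h.
\tag{Y}
\end{equation}
Here $h\ge1$, the signatures $\lambda,\mu$ have lengths $y-1,y$ and $\mu'_1\le x-1$, and $\kappa'_h,\nu'_1,\dots,\nu'_h$ are arbitrary nonnegative integers. In words, $\U^{[h]}_{x,y}$ bijectivises the Yang-Baxter equation for the first $h$ columns.

\subsection{Markov projections force the Yang-Baxter equation}

\begin{theorem}\label{thm:rigid}
Every admissible field satisfies \eqref{eq:Y} for all cells and all $h\ge1$.
\end{theorem}

\begin{proof}
Apply (P) to the paths bounding the $x\times y$ rectangle and the same rectangle without the cell $(x,y)$. Sum over all signatures on these paths other than $\kappa,\lambda,\mu,\nu$. The summation produces the same factor for both paths. It is positive when $\mu'_1\le x-1$, since $\lambda$ and $\mu$ can then be reached from the axes by adding one part at a time. Cancelling it gives
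\begin{equation}\label{eq:balance}
\sum_\kappa\U_{x,y}(\kappa\to\nu\mid\lambda,\mu)\prod_{j\ge0}A_j=\rho\prod_{j\ge0}B_j.
\end{equation}

Let $\Delta(k)$ be the left-hand side of \eqref{eq:Y} minus its right-hand side, at $\kappa'_h=k$. Sum \eqref{eq:balance} over $\nu'_{h+1},\nu'_{h+2},\dots$, using (M) on the left and Lemma \ref{lem:tail} on the right. This yields
\begin{equation}\label{eq:orth}
\sum_{k\ge0}\Delta(k)\,T_h(k)=0.
\end{equation}
By (M), $\Delta(k)$ does not depend on $\lambda'_j,\mu'_j$ with $j>h$. We may therefore choose these tails freely in \eqref{eq:orth}.

Both sides of \eqref{eq:Y} vanish unless $\lambda'_h-k$ and $\mu'_h-k$ lie in $\{0,1\}$. If only one $k\ge0$ has this property, take zero tails. Then $T_h(k)>0$, and so $\Delta(k)=0$.

If there are two such $k$, then $\lambda'_h=\mu'_h=a\ge1$ and $k\in\{a-1,a\}$. Take $\lambda'_j=\mu'_j=a$ for $h\le j\le L$ and $\lambda'_j=\mu'_j=0$ for $j>L$. The sum $T_h(a-1)$ has one nonzero term, and $T_h(a)$ contains the term with $\kappa'_h=\dots=\kappa'_L=a$. Hence
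\[
T_h(a-1)=\gamma^{L-h}\,\f_u(a-1;1,0)\,\g_v(a-1;1,0)>0,\qquad
T_h(a)\ge\f_u(a;0,0)\,\g_v(a;0,0)>0.
\]
Dividing \eqref{eq:orth} by $T_h(a)$ and letting $L\to\infty$ gives $\Delta(a)=0$. Then \eqref{eq:orth} gives $\Delta(a-1)=0$.
\end{proof}

\section{Distribution along stepped surfaces}\label{sec:surfaces}

In this section we prove the main theorem and apply it to single layers and to permutations of the spectral parameters.

\subsection{Stepped surfaces}

Let $\one=(1,1,1)$. A \emph{plane partition} is a finite set $\pi\subset\Z_{\ge1}^3$ which is closed downwards in the coordinatewise order. We picture $p\in\pi$ as the cube $[p-\one,p]$. The \emph{stepped surface} of $\pi$ is
\[
\Sigma_\pi=\{p\in\Z_{\ge0}^3:\ p\in\pi\text{ or }p\text{ has a zero coordinate, and }p+\one\notin\pi\}.
\]
Its \emph{faces} are the unit squares with all four vertices in $\Sigma_\pi$. Two sites $p,q$ are \emph{linked} if $q-p$ or $p-q$ belongs to $\Z_{\ge1}^3$.

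\begin{lemma}\label{lem:linked}
A finite set $S\subset\Z_{\ge1}^3$ lies on a stepped surface if and only if it contains no linked pair.
\end{lemma}

\begin{proof}
If $q\in\Sigma_\pi$ and $q\ge p+\one$, then $p+\one\in\pi$, and so $p\notin\Sigma_\pi$. Conversely, if $S$ has no linked pair, then $S\subset\Sigma_\pi$ for the smallest plane partition $\pi$ containing $S$.
\end{proof}

A \emph{configuration} on $\Sigma_\pi$ is an integer valued function $\eta$ satisfying \eqref{eq:range}. We read $\eta(x,y,h)$ as the column length $(\lambda^{(x,y)})'_h$ and assign weights $w_\eta$ to faces as follows.
\begin{itemize}
\item The face in layer $h$ over the cell $(x,y)$ has weight $R_h$.
\item The face $\{x\}\times[y-1,y]\times[h,h+1]$ has weight $\f_{u_y}(\lambda^{(x,y)}/\lambda^{(x,y-1)})_h$, divided by $c_y$ if $h=0$.
\item The face $[x-1,x]\times\{y\}\times[h,h+1]$ has weight $\g_{v_x}(\lambda^{(x,y)}/\lambda^{(x-1,y)})_h$.
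\end{itemize}
All faces in the three coordinate planes have weight $1$.

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
For a local field satisfying \textup{(M)}, the following are equivalent:
\begin{enumerate}
\item[(a)] the field satisfies \textup{(P)};
\item[(b)] the field satisfies \eqref{eq:Y} for all cells and all $h\ge1$;
\item[(c)] for every plane partition $\pi$ and every configuration $\eta$ on $\Sigma_\pi$,
\begin{equation}\label{eq:main}
\Prob\bigl(H|_{\Sigma_\pi}=\eta\bigr)=\prod_{\text{faces }\varphi\text{ of }\Sigma_\pi}w_\eta(\varphi).
\end{equation}
\end{enumerate}
In particular, \eqref{eq:main} holds for all admissible fields, and all Yang-Baxter fields are admissible.
\end{theorem}

\begin{proof}
The implication (a)$\Rightarrow$(b) is Theorem \ref{thm:rigid}.

Assume (b). For empty $\pi$ both sides of \eqref{eq:main} equal $1$. Any plane partition is built from the empty one by adding whole vertical stacks of cubes, in the lexicographic order of the cells. So suppose that \eqref{eq:main} holds for $\pi$, and that $\pi^+$ is obtained from $\pi$ by placing a stack of height $h$ on an empty cell $(x,y)$.

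Passing from $\Sigma_\pi$ to $\Sigma_{\pi^+}$ removes the sites carrying $\kappa'_0,\dots,\kappa'_{h-1}$ and adds those carrying $\nu'_1,\dots,\nu'_h$. The removed faces have total weight $c_y^{-1}A_0\cdots A_{h-1}$, and the added faces have total weight $c_y^{-1}B_0\cdots B_{h-1}R_h$. The faces common to both surfaces contain no removed or added site.

Each site of $\Sigma_\pi$ either carries a deterministic value or belongs to a signature $\bl^{(i,j)}$ with $i<x$ or $j<y$. Moreover, $\Sigma_\pi$ carries $\kappa'_j,\lambda'_j,\mu'_j$ for all $j\le h$. By (M), the conditional distribution of $(\nu'_1,\dots,\nu'_h)$ given $H|_{\Sigma_\pi}$ is therefore $\U^{[h]}_{x,y}$.

Multiply \eqref{eq:main} by this probability and sum over the removed values. Identity \eqref{eq:Y} applies because $\mu'_1\le x-1$ by \eqref{eq:range}. (If one of the sequences $\lambda'_j$, $\mu'_j$, $j\le h$, is not weakly decreasing, both products of face weights vanish.) The result is \eqref{eq:main} for $\pi^+$. This proves (c).

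Assume (c), and fix signatures along a path $\cP$. We may suppose that they obey \eqref{eq:range}, as otherwise their probability and their weight in (P) are both zero. Take $N$ larger than all their parts, and let $\pi=D\times\{1,\dots,N\}$. By monotonicity of $H$, the prescribed values force layer $N$ to vanish below $\cP$. So they determine a single configuration on $\Sigma_\pi$. Its top faces contribute $\prod_D\rho_{x,y}$, and its side faces contribute the other factors in (P).
\end{proof}

\begin{remark}
Assumption (M) cannot be dropped. The Diaconis-Fill rule, which samples $\nu$ with probability proportional to $\prod_hB_h$, satisfies (P). Under this rule $\kappa$ and $\nu$ are independent given $\lambda$ and $\mu$. On the other hand, at the cell $(2,2)$ with $\lambda=(1)$ and $\mu=(1,0)$, formula \eqref{eq:main} makes the conditional distribution of $(\kappa'_1,\nu'_1)$ proportional to $B_0R_1A_1$. This is a product measure only if the $2\times2$ matrix $R_1$ is singular, that is, only if $(1+t)\rho=1$.
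\end{remark}

\subsection{Single layers}

Let $\Prob_{6V}$ be the distribution of the height function of the stochastic six vertex model \cite{GS92}, \cite{BCG16} in the following form. The height vanishes on the axes. Given its values $k,l,m$ at the south-west, south-east and north-west corners of a cell, its value at the north-east corner is $n$ with probability
\begin{equation}\label{eq:6V}
(u/v)^{n+k-l-m}\,\rr(k,l,m,n).
\end{equation}

Let $\zeta$ be an integer function on a down-right path $\cP$. Denote by $Z_{h,\cP}(\zeta)$ the partition function of the faces in $\cP\times[0,h]$, with the values $\zeta$ in layer $h$ and summation over the layers $1,\dots,h-1$. Set
\[
\Phi_{h,\cP}(\zeta)=Z_{h,\cP}(\zeta)\prod v_x^{\zeta(x,y)-\zeta(x-1,y)}\prod u_y^{\zeta(x,y-1)-\zeta(x,y)},
\]
where the products run over the horizontal and the vertical steps of $\cP$, respectively.

\begin{corollary}\label{cor:layer}
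Take any admissible field and any $h\ge1$. Let $\eta$ be a function on the lattice points on and below $\cP$ which vanishes on the axes. Then
\[
\Prob\bigl(H(\cdot,\cdot,h)=\eta\bigr)=\Phi_{h,\cP}(\eta|_\cP)\,\Prob_{6V}(\eta).
\]
Consequently, along any increasing sequence of down-right paths, layer $h$ by itself is a Markov chain, namely the Doob transform of the stochastic six vertex model by $\Phi_{h,\cP}$. Given its values on $\cP$, its distribution below $\cP$ does not depend on $h$, on $s$, or on the field.
\end{corollary}

\begin{proof}
Apply \eqref{eq:main} to $\pi=D\times\{1,\dots,h\}$ and sum over the layers $1,\dots,h-1$. This gives $Z_{h,\cP}(\eta|_\cP)\prod_DR_h$. By \eqref{eq:6V},
\[
\prod_DR_h=\Prob_{6V}(\eta)\prod_D(v_x/u_y)^{n+k-l-m}.
\]
The exponents $n+k-l-m$ telescope along each row and each column of $D$ to the increments of $\eta$ on $\cP$, which proves the formula. The other claims follow by taking ratios and using the Markov property of $\Prob_{6V}$.
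\end{proof}

For $h=1$ this is the dynamic stochastic six vertex model of \cite[Section 7]{BP19}, whose relation to the usual weights is an instance of stochasticization \cite{ABB19}. For $h\ge2$ the growth of layer $h$ depends on the preceding layers, and the corollary shows that averaging over them again gives a Markov process.

\subsection{Symmetry in the spectral parameters}

\begin{corollary}\label{cor:sym}
Let $S\subset\Z_{\ge1}^3$ be a finite set with no linked pair and no site with second coordinate $y$, where $y\ge1$. For admissible fields, the distribution of $H|_S$ is symmetric in $u_y$ and $u_{y+1}$.
\end{corollary}

\begin{proof}
Let $\pi$ be the smallest plane partition containing $S$. Its stacks over $(x,y)$ and $(x,y+1)$ have equal heights for all $x$. So the faces of $\Sigma_\pi$ involving $u_y$ or $u_{y+1}$ form two parallel strips. In the language of arrows these are two adjacent lines which cross the same sequence of columns and $v$-lines. Both lines are occupied at the end $h=0$ and empty at the end $x=0$.

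Sum \eqref{eq:main} over the sites with second coordinate $y$, and attach a cross of weight $1$ to one end of the two lines. Move it to the other end, where it again has weight $1$. It passes each column by Proposition \ref{prop:YB}, which is an identity of rational functions, and each $v$-line by the Yang-Baxter equation of the six vertex model \cite{Bax82}. This exchanges $u_y$ and $u_{y+1}$, and the factor $c_yc_{y+1}$ is symmetric.
\end{proof}

\section{Beyond stepped surfaces}\label{sec:beyond}

Here we show that neither Theorem \ref{thm:main} nor Corollary \ref{cor:sym} extends to sets containing linked pairs. Sites with a zero coordinate carry deterministic values, so we ignore them.

\subsection{Dependence on the field}

\begin{theorem}\label{thm:sharp}
Fix any values of the parameters. For a finite set $S\subset\Z_{\ge1}^3$ the following are equivalent:
\begin{enumerate}
\item[(a)] $S$ lies on a stepped surface;
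\item[(b)] the distribution of $H|_S$ is the same for all admissible fields;
\item[(c)] the distribution of $H|_S$ is the same for all Yang-Baxter fields.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:main} gives (a)$\Rightarrow$(b)$\Rightarrow$(c). If (a) fails, then $S$ contains $p=(x,y,h)$ and $q=(x',y',h')$ with $q\ge p+\one$. We show that the probability of the event $E=\{H(p)=H(q)=1\}$ depends on the bijectivisations.

Choose a path $p=p_1,p_2,\dots,p_n=(x'-1,y'-1,h)$ with steps $(1,0,0)$ and $(0,1,0)$, and let $C_i=[p_i,p_i+\one]$. Call $p_i$ and $p_i+\one$ the \emph{poles} of the cube $C_i$. Say that $C_i$ is \emph{marked} if, among its other six vertices, $H=1$ at the three in layer $h$ and $H=0$ at the three in layer $h+1$. For these six values both sides of \eqref{eq:YB} have two positive terms, corresponding to the values $0$ and $1$ at the poles.

Start from the Yang-Baxter field in which every $J$ has rank one, that is, $J$ is proportional to $(R_hA_h)(B_hR_{h+1})$. For a marked $C_i$, replace $J$ by
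\[
J+\theta_i(-1)^{H(p_i)+H(p_i+\one)}\qquad\text{for }H(p_i),H(p_i+\one)\in\{0,1\}.
\]
For small real $\theta_i$ this is still a bijectivisation.

Now $\Prob(E)$ is a finite sum, over the values of $H$ in the box $[0,q]$, of products of one transition probability per cube. It is thus a polynomial of degree at most one in each $\theta_i$. The coefficient of $\theta_1\cdots\theta_n$ is a sum over those $H\in E$ for which all $C_i$ are marked and all poles carry $0$ or $1$. For such $H$ the values at the poles are determined:
\begin{itemize}
\item $H(p_1)=1$ by the definition of $E$;
\item for $i<n$, $H(p_{i+1})=1$ because $C_i$ is marked, and $H(p_i+\one)=0$ because $C_{i+1}$ is marked;
\item $H(p_n+\one)=H(x',y',h+1)\ge H(q)=1$, so this value is $1$.
\end{itemize}
Hence all nonzero terms of the coefficient have the same sign.

To exhibit a nonzero term, let $\lambda^{(i,j)}$ have the single nonzero part $h$ for $1\le i\le x'$, $1\le j\le y'$, except that this part is $h'$ at $(x',y')$. Then $E$ holds and all $C_i$ are marked. All faces have positive weights, so all the unperturbed transition probabilities are positive. Therefore $\Prob(E)$ is a nonconstant polynomial in $\theta_1,\dots,\theta_n$, and (c) fails.
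\end{proof}

\subsection{Loss of symmetry}

\begin{theorem}\label{thm:nosym}
Let $0<t<1$ and $-1<s\le0$. Suppose that growth rules $\U_{x,y}$ are given for all values of the spectral parameters, depend on them only through $u_y$ and $v_x$, and always generate an admissible field. Then, for some $y$ and some spectral parameters, the joint distribution of
\[
H(x,y,h),\quad H(x,y+2,h),\qquad 1\le x\le3,\quad 1\le h\le2,
\]
is not symmetric in $u_{y+1}$ and $u_{y+2}$.
\end{theorem}

\begin{proof}
Assume that these distributions are all symmetric. Take $y\ge3$ and write $u=u_{y+1}$, $w=u_{y+2}$. We record a signature by its nonzero parts, with parts larger than $2$ replaced by $2$. For example, $21$ stands for $(\lambda'_1,\lambda'_2)=(2,1)$. A row is written as $(\bl^{(1,y)}\mid\bl^{(2,y)}\mid\cdots)$.

By (M) the truncated rows form a Markov chain. By (P) each initial row used below has positive probability, and this probability does not involve $u$ or $w$. So the two-step transition probabilities from these rows are symmetric in $(u,w)$.

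\smallskip\noindent\emph{Step 1. The first two layers.}
By \eqref{eq:Y} with $h=1$, the first layer has transition probabilities $\U^{[1]}=R_1B_0/A_0$. They coincide with \eqref{eq:6V} if $s=0$. If $s<0$, they converge to \eqref{eq:6V} as $y\to\infty$, since $s$ enters $B_0/A_0$ only through $st^m$ with $m\ge y-4$.

Write $\U^{[2]}=\U^{[1]}\,\mathsf p$, where $\mathsf p$ is the conditional probability of $\nu'_2$. Then \eqref{eq:Y} with $h=2$ becomes
\begin{equation}\label{eq:two}
\sum_{\kappa'_1}R_1A_1\,\mathsf p=B_1R_2.
\end{equation}
This determines $\mathsf p$ whenever $\kappa'_1$ or $\nu'_2$ has only one possible value. The next table lists the values of $(v-tu)\,\U^{[2]}$ that we need, with $\U^{[1]}$ replaced by \eqref{eq:6V}. The numbers $\theta,\phi,\psi\in[0,1]$ are values of $\mathsf p$ that \eqref{eq:two} leaves undetermined.
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|c|c||c|c|c}
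\kappa,\mu&\lambda\to\nu&\text{weight}&\kappa,\mu&\lambda\to\nu&\text{weight}\\\hline
\varnothing,\varnothing&1\to1&(v-u)\frac{1-stu}{1-su}&1,2&1\to2&v-u\\
&1\to2&(1-t)u\frac{1-sv}{1-su}&&1\to21&(1-t)u\\
&2\to2&v-tu&&2\to2&v-u\\\cline{1-3}
1,1&1\to1&(v-u)(1-\theta)&&2\to21&(1-t)u(1-\psi)\\
&1\to2&(v-u)\theta&&2\to22&(1-t)u\psi\\
&1\to11&(1-t)u(1-\phi)&&21\to22&t(v-u)\frac{1-sv}{1-stv}\\\cline{4-6}
&1\to21&(1-t)u\phi&2,2&2\to22&(1-t)u\gamma\\
&2\to2&v-u&&21\to22&(1-t)u\frac{1-sv}{1-su}\\
&2\to21&(1-t)u&&22\to22&v-tu
\end{array}
\]
Keeping only the term $\kappa'_1=1$ in \eqref{eq:two} for $\lambda=\mu=1$, $\nu=21$ gives
\begin{equation}\label{eq:phibound}
\phi\le\frac{(u-st)(1-stv)}{(v-st)(1-stu)}.
\end{equation}
From now on $v=v_2$, the functions $\theta,\phi,\psi$ refer to the cell $(2,y+1)$, and a hat refers to the row $y+2$. None of these functions depends on $v_1$.

\smallskip\noindent\emph{Step 2. The transition $(1\mid1)\to(2\mid22)$.}
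The middle row is $(1\mid2)$, $(1\mid21)$, $(2\mid2)$ or $(2\mid21)$. By the table, the two-step probability is a nonzero symmetric factor times
\begin{equation}\label{eq:AB}
(v_1-u)w\,\cA+u(v_1-tw)\,\cB=v_1(w\cA+u\cB)-uw(\cA+t\cB),
\end{equation}
where
\[
\cA=(1-stu)\left[\frac{(v-u)w\,\theta(u)\hat\psi(w)}{1-sv}+\frac{tu(v-w)\phi(u)}{1-stv}\right],\qquad
\cB=\frac{(v-u)w(w-s)}{v-s}+(1-t)uw.
\]
For $s=0$ this is exact. For $s<0$ we fix $u,w,v$ and two values of $v_1$, and let $y\to\infty$ along a subsequence on which the values of $\theta,\phi,\hat\psi$ at $u$ and $w$ converge. Then \eqref{eq:phibound} and the symmetry of \eqref{eq:AB} hold for the limits.

Using two values of $v_1$, we see that $\cA+t\cB$ and $w\cA+u\cB$ are symmetric. Put $\cA_0=tu(v-w)(u-s)/(v-s)$. The expressions
\begin{align*}
\cA_0+t\cB&=t\,\frac{u(u-s)(v-w)+w(w-s)(v-u)}{v-s}+t(1-t)uw,\\
w\cA_0+u\cB&=uw\left[u+w+(1+t)\frac{s(u+w-v)-uw}{v-s}\right]
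\end{align*}
are symmetric as well. So both $\cA-\cA_0$ and $w(\cA-\cA_0)$ are symmetric, which forces $\cA=\cA_0$ for $u\ne w$. That is,
\begin{equation}\label{eq:key}
\frac{(v-u)w\,\theta(u)\hat\psi(w)}{1-sv}=tu(v-w)\left[\frac{u-s}{(v-s)(1-stu)}-\frac{\phi(u)}{1-stv}\right].
\end{equation}
By \eqref{eq:phibound}, the bracket in \eqref{eq:key} is at least
\[
\frac{-s(1-t)(v-u)}{(v-s)(v-st)(1-stu)}.
\]
If $s<0$, this bound is positive and does not depend on $w$, while the left-hand side of \eqref{eq:key} is at most $vw$. Choosing $w$ small gives a contradiction. This proves the theorem for $s<0$, and we assume $s=0$ from now on.

\smallskip\noindent\emph{Step 3. The transition $(1\mid2)\to(2\mid22)$.}
Letting $w\to0$ in \eqref{eq:key} gives $\phi(u)=u/v$. Hence $\theta(u)\hat\psi(w)=0$ for all $u\ne w$.

The probability of the transition $(1\mid2)\to(2\mid22)$ again has the form \eqref{eq:AB}, now with
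\[
\cA=(v-u)w\hat\psi(w)+tu(v-w),\qquad
\cB=\frac{(v-u)w^2}{v}+(1-t)uw+u(v-w)\psi(u).
\]
Let $w\to0$ in the equality expressing the symmetry of $\cA+t\cB$. We obtain
\[
\hat\psi(u)=t\bigl(1+\psi(u)-u/v\bigr)>0.
\]
Therefore $\theta=0$ and $\phi=u/v$ at the cell $(2,y+1)$, for every $y\ge3$ and all $0<u<v$.

Add a part $2$ to every signature in Steps 2 and 3, and put the signature $2$ in front of each row. This leaves the table unchanged, and the new first entry does not move. So the same argument applies at $x=2,3$. It shows that at the cell $(3,y+1)$, for $\kappa=\lambda=\mu=21$, the value $\nu'_1=2$ forces $\nu'_2=1$.

\smallskip\noindent\emph{Step 4. The transition $(1\mid1\mid21)\to(1\mid21\mid21)$.}
Take $v_3=1$. At $x=3$, for $\lambda=\mu=21$ and $\nu'_1=2$, let $\chi$ and $\sigma$ be the conditional probabilities of $\nu'_2=1$ when $\kappa=1$ and $\kappa=11$, respectively. Identity \eqref{eq:two} in the row $y+2$ reads
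\[
(1+t)(1-w)\hat\sigma(w)+w\hat\chi(w)=1.
\]
The middle row is $(1\mid\xi\mid21)$ with $\xi\in\{1,2,11,21\}$, and $\xi=2$ has weight zero since $\theta=0$. The two cells at $x=1$ contribute a symmetric factor. At $x=2$ we use Step 3 and two more entries for $\kappa=\mu=1$: the weight $(1-t)u$ of $11\to21$ and the weight $v-tu$ of $21\to21$. Up to common symmetric factors, the contributions are
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\xi&\text{two cells at }x=2&\text{two cells at }x=3\\\hline
21&u^2(v-tw)&\chi(u)(1-w)\\
11&(1-t)uw(v-u)&(1-w)\hat\sigma(w)\\
1&w^2(v-u)&(1-tu)\hat\chi(w)
\end{array}
\]
The sum of the three products is $vE_1-uwE_2$, where
\begin{align*}
E_1&=u^2(1-w)\chi(u)+\tfrac{1-t}{1+t}\,uw\bigl(1-w\hat\chi(w)\bigr)+w^2(1-tu)\hat\chi(w),\\
E_2&=tu(1-w)\chi(u)+\tfrac{1-t}{1+t}\,u\bigl(1-w\hat\chi(w)\bigr)+w(1-tu)\hat\chi(w).
\end{align*}
Since $\chi$ and $\hat\chi$ do not depend on $v=v_2$, both $E_1$ and $E_2$ are symmetric. Letting $w\to0$ in the symmetry of $E_1$ gives $\chi=\hat\chi$. Doing the same for $E_2$ gives $t\chi+\frac{1-t}{1+t}=\chi$, so $\chi=\hat\chi=1/(1+t)$. But then
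\[
(1+t)E_1=u^2+w^2+(1-t)uw-u^2w-\frac{1+t^2}{1+t}\,uw^2,
\]
which is not symmetric for $0<t<1$. This contradiction completes the proof.
\end{proof}

\end{document}
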